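# Compact top-k document retrieval by rounding intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hon, Shah and Thankachan (2011) gave two indexes for finding the $k$ documents in which a pattern occurs most often. Beyond a compressed suffix array, they use $(2+o(1))\,n\log D$ and $(1+o(1))\,n\log D$ bits. We obtain both results, in slightly stronger form, from one five-line recursion. It rounds the query interval inward to block boundaries and reads a short record as the XOR of two array cells. The proof uses no suffix tree, no range-maximum structure, no stored frequencies and no case analysis on the number of documents.

## 1. Introduction

We are given $D\ge 2$ nonempty documents of total length $n$ over an alphabet of size $\sigma\ge 2$. A query consists of a pattern $P$ of length $p\ge1$ and an integer $k\ge1$. The answer lists the $k$ documents with the most occurrences of $P$, in order of nonincreasing frequency. If fewer than $k$ documents contain $P$, it lists all that do.

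We may use any full-text index of the collection that occupies $|CSA|$ bits and finds the suffix-array interval of $P$ in $O(t_s(p))$ time. The model is the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and $o(1)$ refers to $n\to\infty$.

### Previous results

Hon, Shah and Thankachan [6, Theorems 1 and 2] proved that there are indexes with the following bounds, for any constant $\epsilon>0$.

- **(A)** Space $|CSA|+(2+o(1))\,n\log D$ bits and query time $O(t_s(p)+k\log\log n+\mathrm{poly}\log\log n)$.
- **(B)** Space $|CSA|+(1+o(1))\,n\log D$ bits and query time $O(t_s(p)+k(\log\sigma\log\log n)^{1+\epsilon}+\mathrm{poly}\log\log n)$.

The best later bounds we know in this space regime are due to Navarro and Thankachan. They use $|CSA|+(1+o(1))\,n\log D$ bits with time $O(p+k\log^* n)$ [12], and $|CSA|+n\log D+o(n\log\sigma+n\log D)$ bits with time $O(t_s(p)+k\log^* k)$ [13].

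In other regimes, Navarro and Nekrich obtain optimal time with $O(n\log n)$ bits [10]. They also obtain $|CSA|+O(n\log\log n)$ bits at essentially the cost of one suffix-array access per reported document [11].

### The result

**Theorem.** *For every power of two $h$ with $4\le h\le n$, there is an index of at most*

$$|CSA|+\Bigl(1+\frac{32(1+\log h)}{h}+o(1)\Bigr)\,n\log D$$

*bits that answers every query, in sorted order, in worst-case time $O(t_s(p)+hk\log\log n)$.*

This gives (A) and (B), both without the additive $\mathrm{poly}\log\log n$ term.

- For (A), take $h=512$. The space is at most $|CSA|+(13/8+o(1))\,n\log D$ bits and the time is $O(t_s(p)+k\log\log n)$.
- For (B), take $h=\Theta((\log\log n)^{\epsilon})$. The space is $|CSA|+(1+o(1))\,n\log D$ bits and the time is $O(t_s(p)+k(\log\log n)^{1+\epsilon})$, with no $\log\sigma$ factor.

### What is new

The contribution is the proof. We do not improve on the running times of [12, 13].

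The proof in [6] attaches document links to a succinct suffix tree. It divides them into near and far links and encodes the two kinds separately. It searches them with predecessor structures, range-maximum structures, a wavelet tree and heap selection. It also needs a document-listing structure for frequency one, a second index for small $D$, and, for (B), a compressed suffix array for each document.

The proofs in [12, 13] are closer to ours. They sample suffix-tree nodes at several rates, encode the answers at each level using a coarser level, and separately encode information from which frequencies are recovered.

We keep two ideas from this line of work. One is to correct a precomputed answer by scanning a short fringe, due to Hon, Shah and Vitter [8] and used earlier for range modes [9]. The other is to describe answers relative to those of a coarser sample [14, 7, 12, 13]. Three changes remove the machinery around these ideas.

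1. **Rounding replaces tree sampling.** The next interval to visit is computed by two integer divisions. No nodes are marked and no tree is navigated.
2. **Two arrays replace node lookup.** The record of an interval $[a,b)$ is $X[a]\oplus Y[b]$. This one fact (Lemma 1) both locates the records and bounds their total size.
3. **One rule serves every level.** We square the parameter $h$ until the rounded interval is empty, so there is no separately encoded top level. The recursion passes only positions. Documents and frequencies are looked up once, at the end.

### Imported results

We use two general-purpose tools. The proof in [6] also uses a rank structure and integer sorting with these time bounds.

**Fact R (rank; Barbay et al. [2]).** *An array $A[0..n)$ over $\{1,\dots,D\}$ in which every symbol occurs can be stored in $nH_0+o(n)(H_0+1)$ bits, where $H_0\le\log D$ is its zero-order entropy. The structure returns $A[i]$, and the number $\mathrm{rank}_d(i)$ of occurrences of $d$ in $A[0..i)$, in $O(1+\log\log D)$ worst-case time.*

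For $D\ge2$, this space is at most $(1+o(1))\,n\log D$ bits.

**Fact S (sorting; Han [5]).** *One can sort $m$ word-sized integers deterministically in $O(m\log\log m)$ time and linear space.*

## 2. Three lemmas

An *interval* $[l,r)$ is the set of integers $x$ with $l\le x<r$. A set of intervals is *laminar* if any two of them are disjoint or nested. The symbol $\oplus$ denotes bitwise XOR.

**Lemma 1 (two-array lookup).** *Let $\mathcal G$ be a laminar set of nonempty subintervals of $[0,m)$, each carrying a $w$-bit record. There are arrays $X[0..m-1]$ and $Y[1..m]$ of $w$-bit strings such that the record of every $[a,b)\in\mathcal G$ equals $X[a]\oplus Y[b]$.*

*Proof.* Start with all cells zero and process the intervals in order of nonincreasing length. Consider the turn of $[a,b)$. An earlier interval that uses $X[a]$ has the form $[a,b')$ with $b'>b$. An earlier interval that uses $Y[b]$ has the form $[a',b)$ with $a'<a$. These cannot both exist, because they would intersect without being nested.

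So one of the two cells appears in no earlier equation. Set that cell to satisfy the equation for $[a,b)$. All earlier equations remain true. ∎

Writing a value as the sum of two cells is a device from perfect hashing [3]. There, random hashing makes the equations solvable; here laminarity does. Charging a suffix-array interval to one of its endpoints is familiar from enhanced suffix arrays [1].

The next lemma is a plain version of Elias–Fano coding [4].

**Lemma 2 (subset code).** *Let $h\le n$ be a power of two. A set $S\subseteq[0,3h^2k)$ with $|S|\le k$ can be written in exactly $4k(1+\log h)$ bits and decoded in $O(k)$ time.*

*Proof.* Let $B=3h^2$. For $q=0,\dots,k-1$, write $s-qB$ for each $s\in S\cap[qB,(q+1)B)$, and then write $B$ as a separator. Pad with separators to exactly $2k$ numbers. Each number is less than $4h^2$, so it fits in $2+2\log h$ bits. To decode, scan the numbers: a number $y<B$ preceded by $q$ separators stands for $qB+y$. ∎

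Now fix an array $A[0..n)$ of document numbers. For an interval $I\subseteq[0,n)$, order the documents occurring in $A[I]$ by decreasing number of occurrences there, breaking ties by smaller document number. Let $\mathrm{top}_k(I)$ be the set of the first $k$ documents, or of all of them if there are fewer.

**Lemma 3 (fringe; cf. [8, 9]).** *If $J\subseteq I$, then every $d\in\mathrm{top}_k(I)$ belongs to $\mathrm{top}_k(J)$ or occurs in $A[I\setminus J]$.*

*Proof.* Suppose $d$ does not occur in $A[I\setminus J]$. Then $d$ has the same positive count in $J$ as in $I$. Every other document has at least as large a count in $I$ as in $J$. So every document that precedes $d$ in the order for $J$ also precedes it in the order for $I$, and there are fewer than $k$ of those. ∎

## 3. The recursion

Fix $k$ with $1\le k\le 2n$. A *cover* of an interval $I$ is a list of positions of $I$ such that every document in $\mathrm{top}_k(I)$ equals $A[x]$ for some $x$ in the list.

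We always represent a cover as at most $k$ explicit positions followed by at most two intervals, each given by its endpoints. However long a cover $C$ is, it therefore occupies $O(k)$ words, and any entry $C[s]$ can be computed in $O(1)$ time. Entries are indexed from $0$.

**Proposition.** *Let $\mathcal F$ be a laminar set of nonempty subintervals of $[0,n)$, and let $h\ge4$ be a power of two. There is a structure that, given $I\in\mathcal F$, returns a cover of $I$ of length at most $3hk$ in $O(k\log\log n)$ time. It consists of $O(\log\log n)$ arrays with at most $16n(1+\log h)/h$ bits in total.*

*Proof.* Put $g=hk$ and call the intervals $[jg,(j+1)g)$ *blocks*. The *core* of $I=[l,r)$ is the union of the blocks contained in $I$. With $a=\lceil l/g\rceil$ and $b=\lfloor r/g\rfloor$, the core is $[ag,bg)$ if $a<b$, and is empty otherwise. Cores have two properties.

1. Fewer than $2g$ positions of $I$ lie outside its core, because $I$ meets at most two blocks that it does not contain.
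2. The set $\mathcal F'$ of nonempty cores of members of $\mathcal F$ is laminar, because disjoint intervals have disjoint cores and nested intervals have nested cores.

**Construction.** We use downward induction on $h$. If $hk>n$, every core is empty and we store nothing.

Otherwise, first build the structure for the set $\mathcal F'$ and the parameter $h^2$. For each $J\in\mathcal F'$, it deterministically returns a cover $C_J$ of length at most $3h^2k$. For each $d\in\mathrm{top}_k(J)$, choose one index $s$ with $A[C_J[s]]=d$. The chosen indices form a set $S_J\subseteq[0,3h^2k)$ of size at most $k$.

Let the record of $J$ be the code of $S_J$ from Lemma 2. After dividing all endpoints by $g$, the set $\mathcal F'$ is a laminar set of subintervals of $[0,\lfloor n/g\rfloor)$. Store its records by Lemma 1 in two bit-packed arrays $X_h$ and $Y_h$. Nothing else is stored at this level.

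**Query.**

```
Cover(h, [l,r)):
  1.  g ← hk;   a ← ⌈l/g⌉;   b ← ⌊r/g⌋
  2.  if a ≥ b, return [l,r)
  3.  C ← Cover(h², [ag,bg))
  4.  S ← decode(X_h[a] ⊕ Y_h[b])
  5.  return (C[s] for s in S), followed by [l,ag) and [bg,r)
```

**Correctness.** If the core is empty, line 2 returns all of $I$. This is a cover, and its length is less than $2g$ by property 1.

Otherwise the core $J=[ag,bg)$ belongs to $\mathcal F'$. Line 3 then yields $C_J$, and line 4 yields $S_J$. Line 5 returns one position for each document of $\mathrm{top}_k(J)$, followed by all of $I\setminus J$. By Lemma 3 this is a cover of $I$. It has the required representation, and its length is less than $k+2g\le3hk$.

**Time.** A call that passes line 2 has $h\le n$, so the two cells it reads occupy $O(k)$ words. It decodes one record and evaluates at most $k$ entries of $C$. Each call thus takes $O(k)$ time apart from its recursive call.

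The call at depth $i$ has parameter $h^{2^i}$, and it stops at line 2 if this exceeds $n$. So there are $O(\log\log n)$ levels, and the total time is $O(k\log\log n)$.

**Space.** The arrays $X_h$ and $Y_h$ together occupy at most

$$M(h)=2\cdot\frac{n}{hk}\cdot4k(1+\log h)=\frac{8n(1+\log h)}{h}$$

bits. Since $h\ge4$, we have $M(h^2)\le\frac2h\,M(h)\le\frac12M(h)$. All levels together therefore occupy at most $2M(h)$ bits. ∎

## 4. Proof of the Theorem

Concatenate the documents, ending each with a separator that is smaller than every letter. The first $D$ suffixes in sorted order begin with a separator. Discard them, which only shifts suffix-array intervals by $D$. Number the remaining $n$ suffixes from $0$ in sorted order, and let $A[i]$ be the document in which suffix $i$ starts.

The suffixes that begin with $P$ form an interval $I_P$. The frequency of $P$ in document $d$ is the number of occurrences of $d$ in $A[I_P]$. If $I_P$ and $I_Q$ intersect, then $P$ and $Q$ are prefixes of the same suffix. One is then a prefix of the other, so the two intervals are nested. Hence the set $\mathcal F$ of all nonempty intervals $I_P$ is laminar.

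**The index.** We store:

- the full-text index;
- the array $A$, using Fact R;
- for each $K=2,4,\dots,2^{\lceil\log D\rceil}$, the structure of the Proposition for $\mathcal F$ and $h$, with $K$ in place of $k$.

There are $\lceil\log D\rceil\le2\log D$ values of $K$. Their arrays take at most $32\,n\log D\,(1+\log h)/h$ bits in total. The starting addresses of these arrays take $O(\log D\cdot\log\log n\cdot\log n)=o(n)$ bits. Adding $|CSA|$ and the $(1+o(1))\,n\log D$ bits for $A$ gives the stated space.

**A query.** Replace $k$ by $\min(k,D)$. Let $K$ be the least stored value with $K\ge k$, so that $K\le2k$.

1. Find $I_P=[l,r)$. If it is empty, report nothing.
2. Use the structure for $K$ to obtain a cover of $I_P$. It has at most $3hK\le6hk$ positions.
3. For each position $x$ in the cover, compute $d=A[x]$, its frequency $f=\mathrm{rank}_d(r)-\mathrm{rank}_d(l)$, and the integer key $(n-f)D+(d-1)$.
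4. Sort the keys, delete repetitions, and report the documents of the first $k$ keys, or of all keys if fewer remain.

Every document found in step 3 contains $P$. The documents found include $\mathrm{top}_K(I_P)\supseteq\mathrm{top}_k(I_P)$. Increasing key order is exactly the order that defines $\mathrm{top}_k(I_P)$. So step 4 reports $\mathrm{top}_k(I_P)$ in order of nonincreasing frequency.

Step 1 takes $O(t_s(p))$ time. Step 2 takes $O(k\log\log n)$ time by the Proposition. Steps 3 and 4 take $O(hk\log\log n)$ time by Facts R and S, since the keys have $O(\log n)$ bits and $D,h,k\le n$. The total is $O(t_s(p)+hk\log\log n)$. ∎
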